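\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pl}{\operatorname{pl}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\LOGCFL}{\mathsf{LOGCFL}}

\title{Palindromic Length in Free Groups: Linear-Time Recognition and Optimality of Catalan Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and, independently, Diekert, Frid, Natterer and Thumm described the
reduced words of palindromic length at most $k$ in a free group by Catalan
templates, and computed palindromic length in cubic time.  We show that the
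palindromic length $k$ of a reduced word of length $n$, together with a literal
Catalan form, can be found deterministically in time
\[
        O\bigl(n+2^{O(k)}\bigr).
\]
This is linear for every fixed $k$, and even for $k\le c\log n$ with an absolute
constant $c>0$.  For a word given by a straight-line program of size $s$ the
time is $2^{O(k)}s^{O(1)}$.

We also prove lower bounds, all in rank two.  The factor $2^{O(k)}$ for
compressed words is optimal under the exponential time hypothesis.  For
explicit words and unrestricted $k$ the problem is $\LOGCFL$-complete, and it
needs time $n^{\omega-o(1)}$ under the clique hypothesis.  Finally, the Catalan
number is optimal: every family of patterns that represent products of $k$
palindromes and literally cover all such products has at least $C_{k-1}$
members.
\end{abstract}

\section{Introduction}

Fix a basis $X$ of a free group $F$ of finite rank.  For $g\in F$, let $\pl(g)$
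be the smallest $k$ such that $g$ is a product of $k$ palindromic reduced words.
The corresponding quantity in a free monoid can be computed in linear time
\cite{BKRS}.  In the group the factors may cancel almost entirely, so the
reduced word need not display them.

Bardakov, Shpilrain and Tolstykh showed that $\pl$ is unbounded when $|X|\ge2$
and asked whether it is computable \cite{BST}.  Frid described the products of
two and of three palindromes and suggested a Catalan pattern \cite{Frid}.  Liao
proved that $\pl(g)\le k$ exactly when the reduced word of $g$ is a literal
instance of one of $C_{k-1}$ templates, and computed $\pl$ in time $O(n^3)$
\cite[Theorems~6.3 and~3.5]{Liao}.  Whether all these templates are needed is
left undecided there.  Diekert, Frid, Natterer and Thumm obtained the
characterization and the cubic bound independently, and placed the problem in
$\LOGCFL$, the class of problems logspace reducible to a context-free language
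\cite{DFNT}.  Their introduction records two further cubic algorithms.

Liao's recurrence is that of RNA folding.  For that problem fast matrix
multiplication gives time $n^{(3+\omega)/2+o(1)}$, where $\omega\ge2$ is the
matrix multiplication exponent \cite{BGSV,CDXZ}.  This bound is far from linear,
however small the answer may be.  Backurs and Onak compute the distance $k$ from
a string of brackets to a balanced one in time $O(n+k^{O(1)})$ \cite{BO}, but
their method needs to know which symbols open and which close.  Here every letter
can do either.  For the two-sided problem, Das, Kociumaka and Saha gave a fast
approximation algorithm \cite{DKS}.  We know of no earlier subquadratic test for
$\pl(g)\le k$ that works for every fixed $k$.

Our main result, Theorem~\ref{thm:main}, computes $k=\pl(g)$ and a literal
$k$-leaf Catalan form of the reduced word in time
\begin{equation}\label{eq:main}
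        O\bigl(n+2^{O(k)}\bigr).
\end{equation}
The reason is structural.  However long the word is, it has an optimal Catalan
form that can be singled out by $O(k)$ bits.

Theorem~\ref{thm:hard} limits what more can be expected.  Under the clique
hypothesis no algorithm runs in time $O(n^{\omega-\epsilon})$ for all $k$, so the
second term of \eqref{eq:main} cannot be removed.  For compressed input our
dependence on $k$ is optimal under the exponential time hypothesis.  The same
reduction shows that the $\LOGCFL$ bound of \cite{DFNT} is sharp.

The last result, Theorem~\ref{thm:optimal}, makes the Catalan characterization
exact.  When $|X|\ge2$, no template can be omitted.  Nor can the list be
shortened by using other patterns for products of $k$ palindromes, with any
number of variables and of occurrences.

\paragraph{Structure of the proof.}
The algorithm comes from the following chain:
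\[
\begin{aligned}
\boxed{\text{optimal matching}}
&\longrightarrow\boxed{\text{bands ordered by period}}
\longrightarrow\boxed{\text{tree of gaps}}\\
&\longrightarrow\boxed{O(k)\text{ bits of advice}}
\longrightarrow\boxed{\text{Catalan form}}.
\end{aligned}
\]
An optimal matching consists of fewer than $2k$ bands of parallel arcs.  We find
them in order of decreasing \emph{period}.  When a band of period $p$ is sought,
the unmatched part of the word is a concatenation of $O(k)$ words of period at
most $p$, and this leaves few places to look.  Highly periodic bands can slide,
and they are placed by solving a linear system.

We use Liao's passage from palindromes to matchings throughout.  Greedy
extension along a diagonal is familiar from edit distance \cite{LV}, and internal
pattern matching was applied to folding in \cite{DKS}.  In the lower bounds, the
encoding of cliques follows Abboud, Backurs and Vassilevska Williams \cite{ABV},
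who proved the analogous bound for RNA folding.  The marking of automaton states
by new generators follows Frenkel, Nikolaev and Ushakov \cite{FNU}.

\subsection*{Notation and background}
Algorithms run on a word RAM.  We write $\rev x$ for the reversal of a word $x$,
and we identify an interval of positions with the word it spells when no
confusion can result.

\begin{itemize}[leftmargin=2em]
\item A \emph{Coxeter word} is a word in the generators of a free product of
groups of order two.  It is \emph{reduced} if adjacent letters differ.
Conjugates of generators are \emph{reflections}, and $\ell_T$ is word length with
respect to them.  The map $x\mapsto s_xs_0$ identifies $F$ with the even subgroup
of the free product on $s_0$ and $s_x$, $x\in X$.  By
\cite[Proposition~2.2]{Liao},
\begin{equation}\label{eq:bridge}
        \pl(g)\le k\iff \ell_T\bigl(gs_0^{\,k}\bigr)\le k .
\end{equation}
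Finite transducers convert the reduced word of $g$ to the reduced Coxeter word of
$g$ or $gs_0$, and back \cite[Sections~2 and~5]{Liao}.

\item A \emph{matching} on a Coxeter word $v$ is a noncrossing set of disjoint
pairs of positions carrying equal letters.  The least number of unmatched
positions is $\delta(v)$, and a matching attaining it is \emph{optimal}.  We have
$\delta(v)=\ell_T(v)$.  For reduced $v$ this is \cite[Proposition~3.4]{Liao}, a
consequence of Dyer's theorem \cite{Dyer}.  For arbitrary $v$, one inequality is
\cite[Lemma~3.3]{Liao}, and the other follows by matching the letters that cancel
during reduction.

\item The \emph{Catalan template} $\mathcal C(\mathcal T)$ of an ordered full
binary tree is defined recursively.  A leaf gives a palindrome variable.  An
internal vertex with subtrees $\mathcal T_1,\mathcal T_2$ gives
$A\,\mathcal C(\mathcal T_1)\mathcal C(\mathcal T_2)A'$, where $A$ is a new
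variable, and $A'$ is $A^{-1}$ or $\rev A$ according as the number of leaves
below the vertex is even or odd.  A \emph{literal instance} is a reduced word
obtained by substitution without cancellation.  Every substitution in a $k$-leaf
template gives a product of $k$ palindromes, and the reduced word of every such
product is a literal instance of a $k$-leaf template
\cite[Lemma~6.1 and Theorem~6.3]{Liao}.

\item The least period of a nonempty word $x$ is $\per(x)$.  We use three
standard facts, the first of which follows from the theorem of Fine and Wilf
\cite{FW}.
\begin{enumerate}[label=(P\arabic*)]
\item If $\per(x)=p$, every factor of $x$ of length at least $2p$ has least
period $p$.
\item If $\per(x)=p$ and $|x|\ge2p$, the occurrences in $x$ of a given factor of
length $p$ start in a single residue class modulo $p$.
\item If two intervals of period $p$ share at least $p$ positions, their union
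has period $p$.
\end{enumerate}
\end{itemize}

Section~2 introduces bands, and Section~3 selects a particular optimal matching.
Section~4 encodes this matching and proves the main theorem.  Section~5 contains
the complexity lower bounds, and Section~6 the optimality of the Catalan number.
Section~7 gives an example and states what remains open.

\section{Bands}

\paragraph{Overview.}
We need two properties of parallel arcs.  A matching with few unmatched positions
has few families of them, and such a family can be prolonged at no cost.

\medskip
Let $v=v_1\cdots v_N$ be a Coxeter word.  A \emph{band} of length $\ell\ge1$ is a
matching $\{(i+s,j-s):0\le s<\ell\}$ with $i+\ell-1<j-\ell+1$.  Its \emph{left and
right sides} are the intervals $[i,i+\ell-1]$ and $[j-\ell+1,j]$.  They spell $x$
and $\rev x$ for some $x$, called the \emph{word} of the band.  Every matching is
the disjoint union of its maximal bands.

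\begin{lemma}\label{lem:few}
If $v$ is reduced, a matching with $k\ge1$ unmatched positions has at most $2k-1$
maximal bands.
\end{lemma}

\begin{proof}
By \cite[Lemmas~4.1 and~4.2]{Liao}, every pair encloses a nonempty set of
unmatched positions, and the pairs enclosing a given set form a band.  These sets
are pairwise nested or disjoint.  Such a family of nonempty subsets of a
$k$-element set has at most $2k-1$ members.
\end{proof}

Call a matching \emph{good} if it is contained in an optimal one.  In the next
lemma $v$ need not be reduced.

\begin{lemma}[Extension lemma]\label{lem:extend}
Let $P$ be good, let $(i,j)\in P$, and let $(i',j')$ be $(i+1,j-1)$ or
$(i-1,j+1)$.  Suppose that $i'<j'$ are positions unmatched by $P$ and that
$v_{i'}=v_{j'}$.  Then $P\cup\{(i',j')\}$ is good.
\end{lemma}

\begin{proof}
Take an optimal $M\supseteq P$ and assume $(i',j')\notin M$.  Draw the pairs as
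chords of a circle.  Remove the chords at $i'$ and $j'$ and insert $i'j'$.  No
remaining chord crosses $i'j'$, since it would also cross $ij$.  If at most one
chord was removed, we are done.  Otherwise the removed chords are $ai'$ and
$j'b$, with $v_a=v_b$, and we also insert $ab$.  The points $a,b$ lie on the same
side of $i'j'$.  Any other chord separating them would cross one of $ai'$,
$i'j'$, $j'b$.  So we obtain a matching as large as $M$, and it still contains
$P$.
\end{proof}

A band in $P$ is \emph{blocked} if the lemma applies at neither of its ends.

\section{A normal form for optimal matchings}

\paragraph{Overview.}
We build an optimal matching in steps, taking bands of large period first.  Bands
that contain few periods are added one at a time.  Bands that contain many
periods of the same length are added together, in a prescribed position.

\medskip
In Sections~3 and~4, $v$ is reduced and nonempty.  Define the \emph{level} of a
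nonempty word by
\[
\lev(x)=
\begin{cases}
2\per(x),& |x|<9\per(x),\\
2\per(x)+1,& |x|\ge9\per(x).
\end{cases}
\]
It is invariant under reversal and does not increase on passing to a factor.  The
level of a band is that of its word.

For $r\ge2$, let $\nu_r(x)$ be the least number of words of level at most $r$
whose concatenation is $x$.  It is $0$ for the empty word and is nonincreasing in
$r$.  The \emph{greedy $r$-factorization}, which repeatedly removes the longest
prefix of level at most $r$, attains this minimum.  In it, the last letter of a
prefix $y$ lies in piece number $\nu_r(y)$.

\begin{lemma}\label{lem:nu}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\nu_r(x)+\nu_r(y)-1\le\nu_r(xy)\le\nu_r(x)+\nu_r(y)$.
\item If $2\le L\le r$ and $\nu_L(z)=\nu_r(z)$, then $\nu_L(x)\le\nu_r(x)+2$ for
every factor $x$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factorizations of $x$ and $y$ can be concatenated, and the boundary between $x$
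and $y$ splits at most one piece of a factorization of $xy$.  This gives (i).
For (ii), write $z=axb$.  By (i),
\[
\nu_L(a)+\nu_L(x)+\nu_L(b)-2\le\nu_L(z)=\nu_r(z)
\le\nu_r(a)+\nu_r(x)+\nu_r(b).
\]
Now use $\nu_L(a)\ge\nu_r(a)$ and $\nu_L(b)\ge\nu_r(b)$.
\end{proof}

The construction starts from the empty matching and maintains a good matching
$P$.  The \emph{gaps} of $P$ are the maximal intervals of unmatched positions.  A
band $B$ is \emph{available} if its sides lie in gaps and $P\cup B$ is good.  If
no band is available, then $P$ is optimal and we stop.  Otherwise let $r$ be the
greatest level of an available band.  We call $r$ the \emph{level of the step}.

\paragraph{Even step, $r=2p$.}
Add a longest available band of level $r$.

\paragraph{Odd step, $r=2p+1$.}
A \emph{run} is a maximal subinterval of a gap with least period $p$ and length
at least $2p$.  By (P3), distinct runs share fewer than $p$ positions.  A
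\emph{core} is a band whose sides lie in runs, whose length belongs to
$\{8p,9p,10p,\ldots\}$, and whose left side starts at a multiple of $p$ from the
start of its run.  Every available band of level $r$ contains a core.

Choose a family $\mathcal K$ of cores with disjoint sides whose union with $P$ is
good.  Take it of greatest total length and, subject to this, with the fewest
members.  Its \emph{layout} consists of the left-to-right sequence of its sides,
their pairing, the run containing each side, and the \emph{spacings}.  The
spacings of a run that contains sides are the numbers of its positions before the
first of these sides, between consecutive ones, and after the last.  The lengths
$\ell_K$ of the cores satisfy
\begin{equation}\label{eq:system}
\ell_K\in\{8p,9p,\ldots\},\qquad
\sum_{K\in\mathcal K}n_{R,K}\,\ell_K=|R|-(\text{sum of the spacings of }R)
\end{equation}
for each such run $R$.  Here $n_{R,K}\in\{0,1,2\}$ is the number of sides of $K$
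in $R$.

\begin{lemma}[Sliding lemma]\label{lem:slide}
Every solution of \eqref{eq:system} defines a family of cores with the same
layout and the same total length as $\mathcal K$, whose union with $P$ is good.
\end{lemma}

\begin{proof}
Place the sides in each run using the old spacings and the new lengths.  In each
run the start of the first side and the end of the last side stay fixed, and the
other endpoints move by multiples of $p$.  Thus the sides remain disjoint and in
the same order.  The two sides of a core still spell $u^c$ and $\rev u^{\,c}$,
with the same word $u$ of length $p$ as before.  The intervals between
consecutive sides also spell the same words as before, and the positions matched
by $P$ do not move.  Hence the other pairs of an optimal matching containing $P$
and $\mathcal K$ can be carried over.  This gives a matching with the same number
of unmatched positions.  Summing \eqref{eq:system} over the runs shows that the
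total length is unchanged.
\end{proof}

Join two gaps if some core has a side in each, and call the connected components
of the gaps that contain sides \emph{clusters}.  The system \eqref{eq:system}
splits into one system for each cluster.  After the substitution
$\ell_K=p(8+x_K)$, each is a perfect $b$-matching problem in a multigraph, with
loops allowed.  It can be solved in time polynomial in its binary encoding
\cite[Chapter~31]{Schrijver}.  Fix a deterministic algorithm for this purpose.
By Lemma~\ref{lem:slide} we may assume that, on every cluster, \emph{the lengths
of the cores are those returned by this algorithm}.

Now add the cores to $P$.  Go through them in the order of their left sides, and
extend each by Lemma~\ref{lem:extend} until it is blocked.  The extended cores
are the bands added in this step.

In an even step, the one or two gaps containing the sides of the new band are
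also called a cluster.

\begin{proposition}\label{prop:normal}
The construction has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The levels of the steps never increase, and they strictly decrease after an
odd step.
\item A band added in a step of level $r$ has level at most $r$ and is blocked at
the end of that step.
\item A band added in a step of level $2p+1$ has least period $p$.  It exceeds its
core by fewer than $p$ pairs at each end.
\item The added bands are exactly the maximal bands of the final matching.
\end{enumerate}
\end{proposition}

\begin{proof}
A band available after a step was available before it.  If a band of level $2p+1$
were available after a step of that level, a core inside it could have been added
to $\mathcal K$.  This proves (i).

Every added band was available at the start of its step, which bounds its level.
In an even step, an extension of the chosen band would be a longer available band
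of level at least $r$, hence exactly $r$.  In an odd step the bands are blocked
by construction.  This proves (ii).

A band added in an odd step has least period at most $p$ by (ii), and at least
$p$ because it contains a core.  If it exceeded the core by $p$ pairs at one end,
that core could have been lengthened.  This proves (iii).

For (iv), suppose that the union of two added bands is a band.  By (ii) they were
added in the same step, which is therefore odd.  Their union was available, so it
has least period $p$.  The smallest band containing their two cores is then a
core.  It can replace these two cores in $\mathcal K$ without decreasing the total
length, contrary to the choice of $\mathcal K$.
\end{proof}

\section{Short descriptions and a linear-time algorithm}

\paragraph{Overview.}
Let $M$ be the matching constructed in Section~3, and put $k=\delta(v)$.  We show
that a decoder with access to $v$ can recover $M$ from $O(k)$ bits, called
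\emph{advice}.  Even $\log k$ bits for each band would be too many.  We therefore
charge the advice to a quantity that telescopes over the whole construction.

\medskip
A gap $G$ survives unchanged until some step puts sides in it.  That step
\emph{cuts} it as
\begin{equation}\label{eq:cut}
        G=G_0S_1G_1\cdots S_mG_m,
\end{equation}
where $S_1,\ldots,S_m$ are sides of the added bands.  Regard $G_0,\ldots,G_m$,
including the empty ones, as the children of $G$.  This defines the \emph{tree of
gaps}, with root $[1,N]$.  Its leaves have total length $k$.  Write $m(G)=m$, and
let $r(G)$ be the level of the step.  Put
\[
h(G)=
\begin{cases}
\nu_{r(G)}(G),&G\text{ is cut},\\
|G|,&G\text{ is a leaf}.
\end{cases}
\]
For a cut gap define the \emph{excess} $e(G)$ and the numbers $d_i$ by
\[
e(G)=m+\sum_{i=0}^m h(G_i)-h(G),\qquad d_i=h(G_i)-\nu_{r(G)}(G_i).
\]

\begin{lemma}[Excess lemma]\label{lem:excess}
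For every cut gap, $d_i\ge0$ and $\sum_i d_i\le e(G)$.  Summing over all cut
gaps, $\sum m(G)<4k$ and $\sum e(G)<5k$.
\end{lemma}

\begin{proof}
Put $r=r(G)$.  A child is either a leaf or is cut at a level at most $r$, so
$d_i\ge0$.  Each $S_i$ has level at most $r$, so $h(G)\le m+\sum_i\nu_r(G_i)$.
This says that $\sum_i d_i\le e(G)$.  Lemma~\ref{lem:few} and
Proposition~\ref{prop:normal}(iv) give $\sum m(G)\le4k-2$.  Finally, the sum of
the excesses telescopes to $\sum m(G)+k-h([1,N])$.
\end{proof}

The \emph{global advice} consists of the shape of the tree, the parity of each
$r(G)$, the pairing of the sides written as a word of parentheses, and the
excesses and leaf lengths written in unary.  By Lemma~\ref{lem:excess} it has
$O(k)$ bits.  It determines all the numbers $h(G)$, and it determines which
vertices of the tree form each cluster.

The decoder reads $v$ through three kinds of \emph{queries} about intervals of
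$v$ and $\rev v$: the longest common prefix of two intervals; the least period of
an interval; and the occurrences of an interval $z$ in an interval shorter than
$2|z|$, returned as an arithmetic progression.  After deterministic preprocessing
in time $O(N)$, each query takes time $O(\log N)$ \cite[Section~1]{KRRW}.  Call a
computation \emph{cheap} if it uses $(k+\log N)^{O(1)}$ operations and queries.
In the next three lemmas the global advice is known.

\begin{lemma}[Approximate location]\label{lem:locate}
Suppose the endpoints of a cut gap $G$ are known.  With $O(m(G)+e(G))$ bits of
advice one can cheaply find, for each side $S_i$ in \eqref{eq:cut}, at most four
consecutive subintervals of $G$, each of level at most $r(G)$, whose union
contains $S_i$.
\end{lemma}

\begin{proof}
The decoder does not know $r=r(G)$.  Instead it finds the least $L\ge2$ with
$\nu_L(G)\le h(G)$, together with the greedy $L$-factorization of $G$.  Binary
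searches with period queries do this cheaply, since $h(G)<5k$.  We have $L\le r$
and $\nu_L(G)=\nu_r(G)$, so Lemma~\ref{lem:nu}(ii) applies to $G$.

Let $j_i$ be the value of $\nu_L$ on the part of $G$ before $S_i$.  Put $j_0=0$
and let $S_0$ be empty.  Since $\nu_L(S_i)\le3$, the side $S_i$ lies in the pieces
with numbers between $j_i$ and $j_i+3$.  Lemma~\ref{lem:nu} also gives
\[
\nu_r(G_i)-1\le j_{i+1}-j_i\le\nu_L(S_iG_i)\le\nu_r(G_i)+3 .
\]
Hence the integer $j_{i+1}-j_i-h(G_i)$ has absolute value at most $d_i+3$.  The
advice lists these integers in signed unary, and Lemma~\ref{lem:excess} bounds
its length.
\end{proof}

We call the intervals found in this lemma the \emph{pieces} of $S_i$.

\begin{lemma}[Even clusters]\label{lem:even}
Suppose the gaps of a cluster in an even step, and the pieces of its two sides,
are known.  Then the added band can be found cheaply with $O(1)$ bits of advice.
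\end{lemma}

\begin{proof}
Let $x$ be the word of the band, with $\lev(x)=2p$.  The decoder computes the
greatest least period $\pi$ of the at most eight pieces.  Thus $\pi\le p$.  We
first find a factor $y$ of $x$ with $\per(y)\ge\pi$ such that $y$ in the left
side, and its mirror $\rev y$ in the right side, each lie within distance $9\pi$
of an endpoint of a piece.

If $\pi=p$, take $y=x$, which is shorter than $9\pi$.  A side either contains an
endpoint of a piece or lies inside one piece.  In the latter case that piece has
level exactly $2p$, so it is also shorter than $9\pi$.

If $\pi<p$, let $y$ be a shortest factor of $x$ with $\per(y)>\pi$.  Then
$|y|\le2\pi+1$.  Indeed, otherwise $y=ay'b$ with letters $a,b$ and $|y'|\ge2\pi$.
By minimality and (P1), both $ay'$ and $y'b$ would have least period
$\per(y')\le\pi$, and by (P3) so would $y$.  Neither $y$ nor $\rev y$ fits inside
a piece, so each contains an endpoint of one.

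The advice names the two endpoints.  The decoder thus knows two windows of length
$O(\pi)$ containing these occurrences of $y$ and $\rev y$.  Divide the first window
into consecutive blocks of length $\ell=\lceil\pi/2\rceil$.  Since
$|y|\ge\pi\ge2\ell-1$, some whole block $b$ lies in $y$, and the advice names it.

If $\per(b)>\ell/2$, put $z=b$.  Otherwise $\per(b)<\per(y)$, so the period of $b$
breaks inside $y$, to the left or to the right of $b$.  The advice gives the
direction.  Let $z$ be $b$ prolonged in that direction up to and including the
first letter that breaks the period.  In this case too $\per(z)>\ell/2$, since
otherwise (P1) would give $\per(z)=\per(b)$.

Now $z$ is a known subinterval of $y$ of length at least $\ell$, and occurrences of
$\rev z$ start more than $\ell/2$ apart.  The second window therefore contains
$O(1)$ of them, and $O(1)$ queries list them.  The advice names the one matched
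with $z$.  The decoder then knows a pair of the band.  Since the band is blocked,
it is the longest band through that pair whose sides lie in the gaps.  Two
common-prefix queries determine it.
\end{proof}

\begin{lemma}[Odd clusters]\label{lem:odd}
Suppose the gaps of a cluster in an odd step, and the pieces of all its sides,
are known.  Then its bands can be found cheaply with $O(m(G)+e(G))$ bits of advice
for each gap $G$ of the cluster.
\end{lemma}

\begin{proof}
Let $r=2p+1$.  It suffices to recover $p$ and the layout on the cluster.  The
decoder can then solve \eqref{eq:system} by the fixed algorithm and extend the
cores in the prescribed order.  These extensions stay inside the gaps of the
cluster, so other clusters do not affect them.

A side $S_i$ has least period $p$ and length at least $8p$.  One of its pieces
therefore shares at least $2p$ positions with it, and two bits name that piece.
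The piece has least period at least $p$ by (P1), and at most $p$ because its level
is at most $r$.  It thus reveals $p$.  Its maximal extension with period $p$ inside
the gap is the run containing $S_i$.

Only the spacings remain.  The left side of a core starts at a multiple of $p$
from the start of its run.  If $u$ consists of the first $p$ letters of that run,
the right side starts at an occurrence of $\rev u$.  By (P2), a search for $\rev u$
among the first $2p-1$ letters of the run containing the right side gives this
position modulo $p$.  Core lengths are multiples of $p$, so the decoder knows
every spacing modulo $p$.  The advice lists the integer quotients of the spacings
by $p$ in unary.

To bound this list, consider a gap as in \eqref{eq:cut}.  The positions counted by
a spacing form a prefix or suffix $f$ of one child $G_i$, together with fewer than
$p$ positions from each of the at most two adjacent sides.  For a side in the same
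run this is Proposition~\ref{prop:normal}(iii).  For a side in another run it
follows from (P3).  Each child is used for at most two spacings.

Let $f'$ be the rest of $G_i$.  The word $f$ lies in a run, so $\nu_r(f)\le1$.  By
(P1), its factors of level at most $2p$ are shorter than $9p$.  By
Proposition~\ref{prop:normal}(i), $G_i$ is a leaf or is cut at a level at most
$2p$.  Hence
\[
h(G_i)\ge\nu_{2p}(G_i)\ge\nu_{2p}(f)+\nu_{2p}(f')-1
\ge\frac{|f|}{9p}+\nu_r(G_i)-2 .
\]
Thus $|f|\le9p(d_i+2)$, and the quotient is at most $9d_i+20$.  By
Lemma~\ref{lem:excess}, the quotients belonging to $G$ have sum $O(m(G)+e(G))$.
\end{proof}

\begin{proposition}[Short description]\label{prop:decode}
There are an absolute constant $c_0$ and a deterministic decoder with the
following property.  For every reduced Coxeter word $v$ with $\delta(v)=k\ge1$,
some string of at most $c_0k$ bits makes the decoder output, cheaply, the maximal
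bands of an optimal matching on $v$.
\end{proposition}

\begin{proof}
The decoder reads the global advice.  Initially it knows the endpoints of the
root.  It repeatedly chooses, by a fixed rule, an unprocessed cluster all of whose
gaps are known.  Such a cluster exists: an unprocessed cluster from the earliest
step will do, because the parents of its gaps were cut in earlier steps.
Lemmas~\ref{lem:locate}--\ref{lem:odd} give the bands of this cluster, and hence
the children of its gaps.  By Lemma~\ref{lem:excess}, the total advice has length
$O(k)$.
\end{proof}

A \emph{straight-line program} is a context-free grammar that generates exactly
one word.

\begin{theorem}[Catalan forms in linear time]\label{thm:main}
Let $w$ be the reduced word of $g\in F\setminus\{1\}$, and put $n=|w|$ and
$k=\pl(g)$.
\begin{enumerate}[label=(\roman*)]
\item A deterministic algorithm finds $k$, and writes $w$ as a literal instance of
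a $k$-leaf Catalan template, in time
\[
        \boxed{O\bigl(n+2^{O(k)}\bigr).}
\]
For any given $j$, it decides whether $\pl(g)\le j$ in time $O(n+2^{O(j)})$.
\item If $w$ is given by a straight-line program of size $s$, then $k$ can be found
in time $2^{O(k)}s^{O(1)}$, and $\pl(g)\le j$ can be decided in time
$2^{O(j)}s^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute and preprocess the reduced Coxeter words of $g$ and $gs_0$ in time $O(n)$.
To test $\pl(g)\le j$, let $v$ be the word of $gs_0^{\,j}$.  Run the decoder on
every string of at most $c_0j$ bits, abandoning computations that fail or exceed
the time bound.  Check whether the output is a list of disjoint noncrossing bands
leaving at most $j$ positions unmatched.  This takes one query per band.  By
\eqref{eq:bridge} and Proposition~\ref{prop:decode}, some output passes exactly
when $\pl(g)\le j$.

The search takes time $2^{O(j)}(\log n)^{O(1)}$.  By the inequality
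$ab\le a^2+b^2$, this is $O(n+2^{O(j)})$.  Trying $j=1,2,\ldots$ gives $k$ and the
bands of a matching with exactly $k$ unmatched positions.  The nesting of these
bands is the contour tree of \cite[Proposition~4.4]{Liao}.  One pass of the
transducer turns it into a literal Catalan form of $w$
\cite[Proposition~5.6]{Liao}.  This proves (i).

For (ii), recall that reversal, passage to an interval and application of a
deterministic finite transducer can be performed on straight-line programs in
polynomial time.  Equality, pattern matching and least periods of such compressed
words are also computable in polynomial time \cite{Lifshits}.  So each query costs
$s^{O(1)}$.  Since $\log n=O(s)$, the same search gives the stated bounds.
\end{proof}

\section{Lower bounds in rank two}

\paragraph{Overview.}
We first show that reflection length on any number of generators embeds
isometrically into reflection length on three.  This lets us introduce new
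letters freely.  We use them to make an optimal matching choose a path in an
automaton.

\begin{lemma}[Isometric embedding]\label{lem:embed}
For $m\ge2$ there are odd palindromes $Q_1,\ldots,Q_m$ in $s_0,s_a,s_b$, of length
$O(\log m)$, such that the substitution $\phi\colon\sigma_i\mapsto Q_i$ satisfies
$\delta(\phi(u))=\delta(u)$ for every Coxeter word $u$ in
$\sigma_1,\ldots,\sigma_m$.
\end{lemma}

\begin{proof}
Put $\alpha=s_as_b$, and encode a string of $d=\lceil\log_2 6m\rceil$ bits
$\beta_1\cdots\beta_d$ as
\[
        \alpha^3s_0\,\alpha^{1+\beta_1}s_0\cdots\alpha^{1+\beta_d}s_0 .
\]
Let $c_{i,j}$, for $1\le i\le m$ and $0\le j\le5$, encode the number $6(i-1)+j$.
Set $H_i=c_{i,0}\cdots c_{i,5}$ and $Q_i=H_is_a\rev{H_i}$.  Each $Q_i$ is a
reflection, so $\phi$ induces a homomorphism and $\delta(\phi(u))\le\delta(u)$.

We prove the reverse inequality by induction on $n=|u|$.  We may assume that $u$
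is reduced and that $k=\delta(\phi(u))<n$.  Let $U$ be the reduced form of
$\phi(u)$.  Cancellation between $Q_i$ and $Q_{i'}$ stops at the first bit where
$c_{i,0}$ and $c_{i',0}$ differ, leaving $s_0\alpha s_0$ or $s_0\rev\alpha s_0$.
Thus all the codes with $j\ge1$ survive, and so do their reversals.  The maximal
factors of $U$ without $s_0$ have length at most six, and those equal to
$\rev\alpha^{\,3}$ are the ends of intact reversed codes.  Hence, for $j\ge1$, the
word $\rev{c_{i,j}}$ occurs in $U$ only at its standard place in a copy of $Q_i$.

By Lemma~\ref{lem:few}, an optimal matching divides $U$ into fewer than $5k<5n$
sides and unmatched letters.  So one of the $5n$ disjoint codes with $j\ge1$ lies
inside a side.  It is matched with its reversal, which lies in a copy of the same
$Q_i$.  Restore the cancelled letters and match them with each other.  We obtain an
optimal matching on $\phi(u)$ that, for some $q$, joins the $q$th letter of a copy
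of $Q_i$ to the $q$th letter from the end of a copy of $Q_i$.  Apply
Lemma~\ref{lem:extend} repeatedly, starting from this single pair.

If the copies are different, some optimal matching pairs them completely.  Then
$u=A\sigma_iB\sigma_iC$ and, by induction,
\[
k=\delta(\phi(B))+\delta(\phi(AC))=\delta(B)+\delta(AC)\ge\delta(u).
\]
If the copies coincide, some optimal matching folds that copy about its center.
Then $u=A\sigma_iC$ and $k=1+\delta(\phi(AC))=1+\delta(AC)\ge\delta(u)$.
\end{proof}

\begin{lemma}[Choice lemma]\label{lem:choice}
Let $y,z,x$ be Coxeter words, and let $A$ consist of distinct letters that occur in
none of them.  If $\delta(x)=2|A|$, then
\[
\delta\bigl(y\,A\,\rev x\,\rev A\,x\,z\bigr)
        =2|A|+\min\{\delta(yz),\delta(yxz)\}.
\]
\end{lemma}

\begin{proof}
If no letter of $A$ is matched, the least possible cost is
$2|A|+\delta(y\rev xxz)=2|A|+\delta(yz)$.  If one is matched, its arc separates
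$\rev x$ from $y$ and $xz$.  The cost is then at least
$\delta(\rev x)+\delta(yxz)$, and this is attained by matching all of $A$.
\end{proof}

Consider an automaton with states $1,\ldots,q$, where $q\ge2$, with $E\ge2$ edges
and no isolated states.  Every edge goes from a smaller state to a larger one.
Its label is $(\sigma\sigma')^c$, with $c\ge0$ and distinct Coxeter generators
$\sigma,\sigma'$ that may depend on the edge.  Call the automaton \emph{solvable}
if the labels along some path from $1$ to $q$ have product $1$.

\begin{proposition}\label{prop:automaton}
From such an automaton, with labels of total length $\Lambda$, one can construct a
reduced word $w\in F(a,b)$ and an integer $k\le4E$ such that $\pl(w)\le k$ if and
only if the automaton is solvable.  The length of $w$ and the construction time
are $O((E+\Lambda)\log E)$.  The construction can also be done in logarithmic
space.  If the exponents are written in binary, a straight-line program for $w$
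can be constructed in polynomial time.
\end{proposition}

\begin{proof}
Take new generators $\tau_1,\ldots,\tau_q$.  For an edge $\eta$ from $i$ to $j$
with label $\lambda$, put $x_\eta=\tau_i\lambda\tau_j$.  Then $\delta(x_\eta)$ is
$2$ if $\lambda$ is empty and $4$ otherwise.  Let $A_\eta$ consist of
$\delta(x_\eta)/2$ further new generators.  Order the edges by their initial
states, and put
\[
u=\tau_q\tau_1\prod_\eta A_\eta\,\rev{x_\eta}\,\rev{A_\eta}\,x_\eta,
\qquad k=\sum_\eta\delta(x_\eta).
\]
By Lemma~\ref{lem:choice}, applied once per edge, $\delta(u)\le k$ if and only if
some subsequence of the $x_\eta$ has product $\tau_1\tau_q$.

A path from $1$ to $q$ with trivial product gives such a subsequence.  Conversely,
take such a subsequence and map all generators other than the $\tau_i$ to $1$.
Divide the subsequence into maximal consecutive paths.  Each contributes
$\tau_i\tau_j$ with $i<j$, and the concatenation of these contributions is reduced.
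So there is just one path, and it goes from $1$ to $q$.  Its labels must then have
product $1$.

The word $u$ is reduced and has even length, so $\phi(u)$ represents an element of
$F(a,b)$.  Let $w$ be its reduced word.  As $k$ is even, the equivalence follows
from Lemma~\ref{lem:embed} and \eqref{eq:bridge}.  Cancellation in $\phi(u)$
involves only adjacent letters of $u$.  Hence $w$ is obtained from $u$ by a
transducer that remembers one letter and one parity bit.  This gives the
assertions about complexity.
\end{proof}

The \emph{clique hypothesis} says that there are no $\epsilon>0$ and $\kappa$ for
which a clique of size $3\kappa$ in a graph on $V$ vertices can be detected in time
$O(V^{(\omega-\epsilon)\kappa})$; see \cite{ABV}.  The \emph{exponential time
hypothesis} says that 3-SAT has no algorithm subexponential in the number of
variables.

\begin{theorem}[Lower bounds]\label{thm:hard}
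Consider the problem of deciding whether $\pl(w)\le k$, given $k$ and a reduced
word $w\in F(a,b)$ of length $n$.
\begin{enumerate}[label=(\roman*)]
\item It is $\LOGCFL$-complete under logspace reductions.
\item If it can be solved in time $O(n^c)$, with $c\ge1$, then for every fixed
$\kappa$ cliques of size $3\kappa$ can be detected in time
$O((V^{\kappa+1}\log V)^c)$.  Thus $c\ge\omega$ under the clique hypothesis.
\item If $w$ is given by a straight-line program of size $s$, it is NP-hard.  Under
the exponential time hypothesis it cannot be solved in time $2^{o(k)}s^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we apply Proposition~\ref{prop:automaton}.  A free generator $x$ and
its inverse are written as labels $\sigma_x\sigma_0$ and $\sigma_0\sigma_x$.

(i) Membership is proved in \cite[Theorem~40]{DFNT}.  It is $\LOGCFL$-hard to
decide, given $g_1,\ldots,g_m,g$ in a free group of rank two, whether $g$ is the
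product of a subsequence of the $g_i$ \cite[Theorem~6.1]{LZ}.  Use the automaton
that either reads or skips each $g_i$ and then reads $g^{-1}$.

(ii) Take three disjoint copies $X_0,X_1,X_2$ of the vertex set as free generators,
with indices modulo $3$.  The automaton has stages $i=1,2,3$.  In stage $i$ it
branches over all ordered cliques $K$ of size $\kappa$.  It then reads $y_{i-1}^{-1}$,
where $y_{i-1}\in X_{i-1}^\kappa$ is any sequence of common neighbors of the
vertices of $K$.  Finally it reads the word $x_i\in X_i^\kappa$ listing $K$.  This
needs $O(V^{\kappa+1})$ edges.  The product along a path is
\[
        y_0^{-1}x_1\,y_1^{-1}x_2\,y_2^{-1}x_0 .
\]
By projection to the three free factors, it is trivial exactly when $x_i=y_i$ for
all $i$.  Such a path exists exactly when the graph has a clique of size $3\kappa$.

(iii) Given positive integers $c_1,\ldots,c_m,c$ in binary, use the automaton that
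either reads or skips each $(\sigma\sigma')^{c_i}$ and then reads
$(\sigma'\sigma)^c$.  It is solvable exactly when $c$ is a subset sum, and
$k=O(m)$.  The standard reduction from 3-SAT to subset sum makes $m$ linear in the
number of variables and clauses.  The sparsification lemma \cite{IPZ} completes the
proof.
\end{proof}

\section{Optimality of the Catalan forms}

\paragraph{Overview.}
We substitute into a pattern long words containing many distinct powers of one
generator.  Any other pattern that fits the result must pair some of these powers
in the same way.  This forces it to contain the same tree.

\medskip
Assume that $X$ contains two letters $a,b$, and fix $k\ge1$.  A \emph{pattern} is a
finite sequence of symbols $Y$, $Y^{-1}$, $\rev Y$, $\rev Y^{\,-1}$, where $Y$
ranges over variables.  Some variables may be declared palindromic; they take only
palindromes as values, and for them $\rev Y=Y$.  A pattern is \emph{sound} if every
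substitution represents an element of palindromic length at most $k$.  The
$k$-leaf Catalan templates are sound.

If two adjacent symbols are formally inverse, their variable is empty in every
literal instance.  Erasing that variable preserves soundness and all literal
instances.  We therefore assume that no such adjacency occurs.

An occurrence of an unrestricted variable counts as one \emph{block}.  An
occurrence of a palindromic variable counts as two blocks, namely its two halves;
the central letter of an odd palindrome belongs to neither.  In a sound pattern
every variable has at least two blocks.  Otherwise the pattern would represent
every element of $F$, whereas $\pl$ is unbounded \cite{BST}.

Let $\mathcal T$ be an ordered full binary tree with $k$ leaves.  A pattern
\emph{exhibits} $\mathcal T$ if it has distinct variables $Y_z$, one for each vertex
$z$ of $\mathcal T$, such that each has exactly two blocks, and these blocks occur in
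the same order as the corresponding blocks of $\mathcal C(\mathcal T)$.  A $k$-leaf
template $\mathcal C(\mathcal T')$ has exactly $2k-1$ variables, and the order of its
blocks determines $\mathcal T'$.  So it exhibits $\mathcal T'$ and no other $k$-leaf
tree.

For $J\ge1$, define the \emph{generic word} $w_J(\Pi)$ of a pattern $\Pi$ as follows.
For each variable choose a word
\[
        H=b^{c}a^{e_1}b\,a^{e_2}b\cdots b\,a^{e_J}b^{c'},
\]
with all the exponents $c,c',e_j$, over all variables, positive and distinct.
Substitute $H$ for an unrestricted variable and $H\rev H$ for a palindromic one, and
reduce.  Adjacent blocks meet in a nonzero power of $b$, because adjacent symbols
are not inverse.  Hence every power $a^{\pm e_j}$ survives as a maximal power of $a$.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Let $\Pi$ exhibit $\mathcal T$, and let $\Pi'$ be a sound pattern with fewer than
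$J/3$ symbols.  If $w_J(\Pi)$ is a literal instance of $\Pi'$, then $\Pi'$ exhibits
$\mathcal T$.
\end{lemma}

\begin{proof}
Call a factor $b^{\pm1}a^{\pm e}b^{\pm1}$ an \emph{$e$-marker}.  For each of the $J$
exponents $e$ of $a$ chosen for $Y_z$, the word $w_J(\Pi)$ has exactly two
$e$-markers.  The blocks and central letters of $\Pi'$ divide the word at fewer than
$J$ places, and each place is interior to at most one marker.  So for each vertex
$z$ we can choose an exponent $e_z$ of $Y_z$ such that both $e_z$-markers lie inside
blocks of $\Pi'$.

Let $Y'_z$ be the variable whose block contains the first $e_z$-marker.  Every block
of $Y'_z$ contains the same number of $e_z$-markers, and there are at least two
blocks.  Hence there are exactly two, each containing one of the markers.

Suppose that $Y'_{z_1}=Y'_{z_2}$ with $z_1\ne z_2$.  Then both first markers precede
both second markers.  So one vertex, say $z_2$, is a descendant of the other.  Let
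$z$ be the child of $z_1$ whose subtree does not contain $z_2$.  Its two markers lie
either between the first markers of $z_1$ and $z_2$, or between their second
markers.  They therefore lie in a single block of $\Pi'$, contrary to the previous
paragraph.  Thus the $Y'_z$ are distinct.  Their blocks occur in the same order as
the markers, which is the required order.
\end{proof}

\begin{theorem}[Optimality of the Catalan number]\label{thm:optimal}
Let $|X|\ge2$ and $k\ge1$.  Let $\mathcal P$ be a family of sound patterns such that
every reduced word of palindromic length at most $k$ is a literal instance of a
member of $\mathcal P$.  Then
\[
        \boxed{|\mathcal P|\ge C_{k-1}=\frac1k\binom{2k-2}{k-1}.}
\]
In particular, none of the $k$-leaf Catalan templates can be omitted.
\end{theorem}

\begin{proof}
We may assume that $\mathcal P$ is finite.  Take $J$ greater than three times the
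number of symbols in any member of $\mathcal P$ or any $k$-leaf template.  For each
$k$-leaf tree $\mathcal T$, the word $w_J(\mathcal C(\mathcal T))$ has palindromic
length at most $k$.  It is therefore a literal instance of a member of $\mathcal P$,
and by Lemma~\ref{lem:transfer} this member exhibits $\mathcal T$.

On the other hand, let $\Pi\in\mathcal P$.  By soundness and the Catalan
characterization, $w_J(\Pi)$ is a literal instance of some $k$-leaf template
$\mathcal C(\mathcal T')$.  By Lemma~\ref{lem:transfer}, this template exhibits every
tree that $\Pi$ exhibits.  So $\Pi$ exhibits at most one of the $C_{k-1}$ trees.
\end{proof}

\section{Example, further remarks and scope}

\paragraph{Example.}
The normal form of Section~3 cannot be dispensed with.  Let $\alpha=s_as_b$, let
$\tau_1,\tau_2,\tau_3$ be further generators, and put
\[
v=\alpha^m\,\tau_1\,\rev\alpha^{\,m}\,\tau_2\,\alpha^m\,\tau_3\,\rev\alpha^{\,m}.
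\]
The letters $\tau_i$ cannot be matched.  For each $0\le\ell\le2m$, the four powers
can be joined cyclically by bands of lengths $\ell$, $2m-\ell$, $\ell$, $2m-\ell$,
omitting those of length zero.  Thus $\delta(v)=3$, while $v$ has at least $2m+1$
optimal matchings.  They cannot all have descriptions of bounded length.

\paragraph{Folding distance.}
Sections~2--4 remain valid if letters are matched with their formal inverses,
$\rev x$ is replaced by $x^{-1}$, and reduced means freely reduced.  The bound
$O(n+2^{O(k)})$ therefore also holds for computing the least number $k$ of letters
whose deletion makes a reduced word trivial in a free group.  This is the folding
distance of \cite{DKS}.

\paragraph{Scope.}
Theorems~\ref{thm:main}, \ref{thm:hard}(i) and~\ref{thm:optimal} are unconditional.
The running-time lower bounds depend on the stated hypotheses.  We have made no
attempt to reduce the constant in the exponent $O(k)$, which is large.  The
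dependence on $k$ is shown to be optimal only for compressed words.  For words
written out in full, we do not know whether time $n\,(k+\log n)^{O(1)}$ is
possible.

\end{document}
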